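\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Sharp uniform stability of the fourth-order inverse spectral problems\\[0.1cm] of McLaughlin and Barcilon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of the operator $y^{(4)}-(py')'+qy$ from its eigenvalues and two sequences of norming constants (McLaughlin's problem) and from three spectra (Barcilon's problem). For $(p,q)$ in a ball of $W_2^{s+2}\times W_2^s$, the first $K$ spectral triples, known with accuracy $\eps$, determine $(p,q)$ in $W_2^2\times L_2$ up to an error of order $(\min\{K,\ln(1/\eps)\})^{-s/2}$. Under a separation condition, three spectra give the order $(\ln(1/\eps))^{-s/2}$. Both orders are exact, so neither problem is H\"older stable. We also show that McLaughlin's problem is not locally solvable in any polynomially weighted norm.

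\vspace{0.5cm}

\section{Introduction} \label{sec:intro}

The object of this paper is the boundary value problem $L=L(p,q,a,b,c)$:
\begin{gather} \label{eqv}
\ell y:=y^{(4)}-(p(x)y')'+q(x)y=\la y,\quad x\in(0,1),\\ \label{bc}
\begin{gathered}
U_1(y):=y''(0)+ay'(0)-by(0)=0,\quad U_2(y):=y^{[3]}(0)+by'(0)+cy(0)=0,\\
y(1)=y'(1)=0,
\end{gathered}
\end{gather}
where $p\in W_2^2(0,1)$ and $q\in L_2(0,1)$ are real-valued, $a,b,c\in\mathbb R$, and $y^{[3]}:=y'''-py'$.

Our goal is to find the exact order of uniform stability for two classical inverse problems associated with \eqref{eqv}--\eqref{bc}.

Equation \eqref{eqv} is the normal form of the Euler--Bernoulli beam equation \cite{Glad05}, and it also occurs in geophysics. In 1974, Barcilon \cite{Bar1,Bar2} proposed to recover its coefficients from three spectra. McLaughlin \cite{McL82,McL84,McL86} used one spectrum together with the values $y_n(0)$, $y_n'(0)$ of the normalized eigenfunctions. Her results presuppose a transformation operator, which is a severe restriction for equations of order four. Uniqueness theorems free of this restriction were proved by Guan, Yang and Bondarenko \cite{GYB} for three spectra and by Bondarenko \cite{BondMcL} for McLaughlin's data. In the three-spectra problem, uniqueness can fail without an additional condition on the spectra \cite{BondCounter}. Existence and stability for Barcilon's problem are listed as open in \cite{GYB}, and the solvability of McLaughlin's problem is left for future work in \cite{BondMcL}. We know of no stability estimate on Sobolev balls for either problem.

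For Sturm--Liouville operators, uniform Lipschitz stability is due to Savchuk and Shkalikov \cite{SS10} and Hryniv \cite{Hryn11}. Bondarenko \cite{BondR25} reached the non-self-adjoint case by writing the main equation of Yurko's method of spectral mappings \cite{Yur02} in a form continuous with respect to the data. Bondarenko and Chitorkin \cite{BC25} carried this approach over to boundary conditions polynomial in $\la$. They observed that one may add to the Weyl function new poles with small weights. The degrees of the polynomials then grow, but the main equation stays solvable and the potential changes little. For higher orders, the strongest stability result known to us is the uniform Lipschitz stability in \cite{Bond26}. It concerns the data of Leibenzon \cite{Leib66}, which for \eqref{eqv} include the spectra of problems with three conditions at one end and one at the other. Those spectra are absent from the data of Barcilon and McLaughlin.

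We show that their absence changes the nature of the problem: stability becomes logarithmic, and $K$ exact spectral triples guarantee only the resolution $K^{-1/2}$. The idea of \cite{BC25} explains this effect. We add many small poles to the Weyl function of an auxiliary problem with three conditions at $x=1$. The third condition becomes polynomial in $\la$, while $y(1)=y'(1)=0$ is preserved. This leaves enough freedom to change $p$ and $q$ with almost no change in the given data. For the upper bound, we prove conversely that the undetermined part of that Weyl function is governed by a polynomial of degree $O(K)$. The latter argument starts from a quotient of characteristic functions that was used for uniqueness in \cite{GYB}.

Section~\ref{sec:main} states the results. Section~\ref{sec:weyl} relates the coefficients to the Weyl--Yurko matrix by uniform estimates, and Section~\ref{sec:stab} deduces the stability theorems. Section~\ref{sec:solv} shows that local solvability fails. The examples proving sharpness are built in Section~\ref{sec:ex}.

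\section{Main results} \label{sec:main}

We first fix the notation and the two inverse problems.

The problem $L$ is self-adjoint. Let $\la_1\le\la_2\le\dots$ be its eigenvalues, counted with multiplicities, and let $\{y_n\}$ be any real orthonormal system of corresponding eigenfunctions. Put $\ga_n=y_n(0)$ and $\xi_n=y_n'(0)$. The collection $\{\la_n,\ga_n,\xi_n\}_{n\ge1}$ is called the {\it spectral data} of $L$.

\begin{ip}[McLaughlin] \label{ip1}
Recover $p,q,a,b,c$ from the spectral data.
\end{ip}

Put $U_3(y)=y(0)$, $U_4(y)=y'(0)$. For $jk\in\{12,13,23\}$, let $\mathfrak S_{jk}=\{\la_n^{jk}\}_{n\ge1}$ be the spectrum of \eqref{eqv} under the conditions $U_j(y)=U_k(y)=y(1)=y'(1)=0$. It is numbered with algebraic multiplicities in the order of non-decreasing real parts. Thus $\la_n^{12}=\la_n$.

\begin{ip}[Barcilon] \label{ip2}
Recover $p,q,a,b,c$ from $\mathfrak S_{12}$, $\mathfrak S_{13}$, $\mathfrak S_{23}$.
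\end{ip}

This is the form of Barcilon's problem given in \cite[Section~7]{BondMcL}. Other separated boundary conditions, such as those in \cite{Bar2,GYB}, are not treated here.

If $\tilde L$ is a second problem of the form \eqref{eqv}--\eqref{bc}, its objects carry a tilde, and $\hat g:=g-\tilde g$. The superscript $0$ refers to $L^0=L(0,0,0,0,0)$. Let $\|\cdot\|_s$ be the norm of $W_2^s(0,1)$, $s\ge0$, and set
$$
\|L-\tilde L\|_s=\|\hat p\|_{s+2}+\|\hat q\|_s+|\hat a|+|\hat b|+|\hat c|,\qquad
\mathcal B_\Omega^s=\{L\colon\|L-L^0\|_s\le\Omega\}.
$$
The data are compared by means of the quantities
$$
Z_K=\max_{n\le K}\bigl(|\hat\la_n|+|\hat\ga_n|+|\hat\xi_n|\bigr),\qquad
Z=\sum_{n=1}^\infty n^{-4}\bigl(|\hat\la_n^{12}|+|\hat\la_n^{13}|+|\hat\la_n^{23}|\bigr).
$$

The first theorem requires neither simplicity nor separation of any eigenvalues. We agree that $\ln(1/0)=\infty$.

\begin{thm} \label{thm:McL}
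Let $s,\Omega>0$, $K\in\mathbb N$ and $0\le\eps\le\frac12$. If $L,\tilde L\in\mathcal B_\Omega^s$ and $Z_K\le\eps$, then
\begin{equation} \label{uni}
\|L-\tilde L\|_0\le C(s,\Omega)\bigl(\min\{K,\ln(1/\eps)\}\bigr)^{-s/2}.
\end{equation}
\end{thm}

Its counterpart for three spectra reads as follows.

\begin{thm} \label{thm:Bar}
Let $s,\Omega,h>0$ and $0<\eps\le\frac12$. Suppose that both problems $L,\tilde L\in\mathcal B_\Omega^s$ satisfy $\operatorname{dist}(\mathfrak S_{12},\mathfrak S_{13})\ge h$. If $Z\le\eps$, then
\begin{equation} \label{uni3}
\|L-\tilde L\|_0\le C(s,\Omega,h)\bigl(\ln(1/\eps)\bigr)^{-s/2}.
\end{equation}
\end{thm}

The third theorem shows that the order of both estimates is attained, for $p$ and for $q$ separately.

\begin{thm} \label{thm:sharp}
Let $s,\Omega>0$ and $\tilde L=L^0$. There is $c_*>0$ such that, for every sufficiently large $K$, one can find $L\in\mathcal B_\Omega^s$ with the following properties:
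\begin{enumerate}
\item $\hat\la_n=\hat\ga_n=0$ for all $n$, $\hat\xi_n=0$ for $n\le K$, and $|\hat\xi_n|\le\bigl(\frac{K}{2n}\bigr)^{c_*K}$ for $n>K$;
\item $\mathfrak S_{12}=\tilde{\mathfrak S}_{12}$, $\mathfrak S_{13}=\tilde{\mathfrak S}_{13}$, and $|\hat\la_n^{23}|\le n^2e^{-c_*K}$ for all $n$;
\item $\|p''\|_0\ge c_*K^{-s/2}$ and $\|q\|_0\ge c_*K^{-s/2}$.
\end{enumerate}
\end{thm}

Apply Theorem~\ref{thm:sharp} with a large multiple of $\min\{K,\ln(1/\eps)\}$ in place of $K$. It follows that \eqref{uni} is exact up to a constant factor for all $K$ and $\eps$. The same holds for \eqref{uni3} whenever $h$ does not exceed the positive number $\operatorname{dist}(\mathfrak S^0_{12},\mathfrak S^0_{13})$.

\section{Uniform estimates for the Weyl--Yurko matrix} \label{sec:weyl}

This section compares the difference of the coefficients with the difference of the Weyl--Yurko matrices, in both directions (Lemmas~\ref{lem:tail} and~\ref{lem:lip}). We assume that $L,\tilde L\in\mathcal B_\Omega^0$. The positive constants $C$, $c_*$ and those implied by $O$ and $\asymp$ depend only on $\Omega$. A dot denotes $d/d\la$, and $y^{[j]}=y^{(j)}$ for $j\le2$.

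Encode the five coefficients by two functions $\sigma$ and $\tau$:
$$
\sigma'=p,\quad\sigma(0)=-a,\qquad \tau'''=q,\quad\tau(0)=0,\quad\tau'(0)=-b,\quad\tau''(0)=c.
$$
Put $f=(\hat\sigma,\hat\tau)$. For each $s\ge0$, the norm $\|f\|_{s+3}$ is equivalent to $\|L-\tilde L\|_s$.

For $k=\overline{1,4}$, let $Y_k$ and $\Psi_k$ be the solutions of \eqref{eqv} with $U_j(Y_k)=\delta_{jk}$ and $\Psi_k^{[4-j]}(1,\la)=\delta_{jk}$, $j=\overline{1,4}$. Let $V_k$ be the span of $\Psi_1,\dots,\Psi_k$. The Weyl solution $\Phi_k$ is the element of $V_k$ with $U_j(\Phi_k)=\delta_{jk}$ for $j\le k$. The Weyl--Yurko matrix $M(\la)$ has the entries $M_{jk}=U_j(\Phi_k)$ and is unit lower triangular. The matrices $Y=[Y_k^{[j-1]}]$ and $\Phi=[\Phi_k^{[j-1]}]$ satisfy $\Phi=YM$. We also use
\begin{gather*}
\Delta_1=U_1(\Psi_1),\quad W_{jk}=U_j(\Psi_1)U_k(\Psi_2)-U_k(\Psi_1)U_j(\Psi_2),\quad\Delta_2=W_{12},\\
\Phi_0=\Phi_1-M_{21}\Phi_2,\qquad
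m(\la)=\begin{pmatrix}U_3(\Phi_0)&U_3(\Phi_2)\\U_4(\Phi_0)&U_4(\Phi_2)\end{pmatrix}.
\end{gather*}
The zeros of $W_{jk}$ form $\mathfrak S_{jk}$. The solution $\Phi_0$ is the element of $V_2$ with $U_1=1$, $U_2=0$. Therefore $\Phi_0$ and $\Phi_2$ are analytic where $\Delta_2\ne0$, and $(U_3,U_4)^T=m\,(U_1,U_2)^T$ on $V_2$. Finally, put
\begin{align*}
[y,z]&=y^{[3]}z-y''z'+y'z''-yz^{[3]},\\
\{y,z\}&=U_2(y)\tilde U_3(z)-U_1(y)\tilde U_4(z)+U_4(y)\tilde U_1(z)-U_3(y)\tilde U_2(z).
\end{align*}
If $\ell y=\la y$ and $\ell z=\mu z$, then $[y,z]'=(\la-\mu)yz$. The single-problem identities in the next lemma are essentially those of \cite{BondMcL,GYB}.

\begin{lem} \label{lem:alg}
\begin{enumerate}
\item If $y\in V_j$, $z\in\tilde V_k$ for the same $\la$, and $j+k\le4$, then
\begin{equation} \label{green}
\{y,z\}=-\int_0^1\bigl(\hat\sigma\,(y'z')'+\hat\tau\,(yz)'''\bigr)dx.
\end{equation}
\item $M_{43}=M_{21}$, $U_3(\Phi_0)=-M_{42}$, $M_{32}=W_{13}/W_{12}$, $M_{42}=W_{23}/W_{12}$, $\Phi_4(1,\la)=-\Delta_1$, and $(\Phi^{-1})_{jk}=\pm\Phi_{5-j}^{[4-k]}$. The solutions $\Phi_1$, $\Phi_3$ and $\Phi_2-M_{32}\Phi_3$ are analytic where $\Delta_1\ne0$.
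\item $\hat M_{21}=\{\Phi_1,\tilde\Phi_3\}$, $\hat M_{32}=-\{\Phi_2,\tilde\Phi_2\}$, $\hat M_{42}=\{\Phi_0,\tilde\Phi_2\}$, and $\hat m_{21}=\{\Phi_0,\tilde\Phi_0\}$.
\item The principal part of $m$ at an eigenvalue is the sum, over the corresponding $n$, of
\begin{equation} \label{res}
\frac1{\la-\la_n}\begin{pmatrix}\ga_n\xi_n&-\ga_n^2\\\xi_n^2&-\ga_n\xi_n\end{pmatrix}.
\end{equation}
If $\Delta_1(\la_n)\ne0$, then $\xi_n=M_{21}(\la_n)\ga_n$.
\end{enumerate}
\end{lem}

\begin{proof}
In part~1, form $z^{[3]}$ with $\tilde p$. Then $[y,z]'=-\hat py'z'-\hat qyz$ and $[y,z](1)=0$. Moreover,
$$
\{y,z\}=\bigl([y,z]-\hat ay'z'+\hat b(yz)'+\hat cyz\bigr)(0).
$$
At $x=1$, the product $y'z'$ vanishes, and so does $yz$ with its first three derivatives. Integration by parts gives \eqref{green}.

For $\tilde L=L$, we get $[\Phi_j,\Phi_k]=\{\Phi_j,\Phi_k\}=(-1)^j\delta_{j+k,5}$, by \eqref{green} if $j+k\le4$ and by the triangular form of $M$ otherwise. This gives $\Phi^{-1}$ and $M_{43}=M_{21}$. Likewise, $\{\Phi_0,\Phi_2\}=0$, $\{\Psi_1,\Psi_2\}=W_{23}-W_{14}=0$, and $-\Delta_1=\{\Psi_1,\Phi_4\}=\Phi_4(1,\la)$. The rest of part~2 follows from the formulas
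$$
\Phi_1=\frac{\Psi_1}{\Delta_1},\qquad\Phi_2=\frac{\Delta_1\Psi_2-U_1(\Psi_2)\Psi_1}{\Delta_2}
$$
and from the fact that $\Phi_3$ and $\Phi_2-M_{32}\Phi_3$ equal $Y_k+Y_k(1,\la)Y_4/\Delta_1$ for $k=3$ and $k=2$, respectively. Part~3 is now a direct substitution.

The identity for $[y,z]'$ yields the $L_2$-expansions $\Phi_0=\sum\xi_ny_n/(\la-\la_n)$ and $\Phi_2=-\sum\ga_ny_n/(\la-\la_n)$. They determine the principal parts of $\Phi_0$ and $\Phi_2$, whence \eqref{res}. The last assertion is the equality $\{\Phi_1,y_n\}=0$.
\end{proof}

Let $\la=\rho^4$. A direct calculation gives
\begin{gather*}
\Delta_1^0=-\frac{\sinh\rho+\sin\rho}{2\rho},\qquad W_{12}^0=-\frac{1+\cosh\rho\cos\rho}2,\\
W_{13}^0=\frac{\sinh\rho\cos\rho-\cosh\rho\sin\rho}{2\rho^3},\qquad W_{23}^0=\frac{\sinh\rho\sin\rho}{2\rho^2}.
\end{gather*}
Let $\mathcal S$ be the $3$-neighbourhood of the sector $0\le\arg\rho\le\frac\pi4$. As the coefficients are real, estimates in $\mathcal S$ extend to the whole $\la$-plane by conjugation. Put
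$$
(\omega_k)_{k=1}^4=(-1,i,-i,1),\quad(\varkappa_k)_{k=1}^4=(2,3,0,1),\quad
\rho_n^+=\pi(n-\tfrac12),\quad\rho_n^-=(1+i)\pi(n-\tfrac14).
$$
Here $\varkappa_k$ is the order of $U_k$. Call $R$ {\it admissible} if its distance from all the numbers $|\rho_n^\pm|$ is at least $\frac14$. Every interval of length $\pi$ in $(0,\infty)$ contains such a number. Put $\Gamma_R=\{|\la|=R^4\}$. The following asymptotics are standard (cf.\ \cite{Nai,Yur02}).

\begin{lem} \label{lem:asy}
For a sufficiently large admissible $R_0=R_0(\Omega)$ and $\rho\in\mathcal S$, $|\rho|\ge R_0/2$, the following hold.
\begin{enumerate}
\item $\Delta_1=\Delta_1^0+O(|\rho|^{-2}e^{\Re\rho})$ and $W_{jk}=W_{jk}^0+O(|\rho|^{\varkappa_j+\varkappa_k-6}e^{\Re\rho+\Im\rho})$.
\item Outside $\Gamma_{R_0}$, the zeros of $\Delta_1$, $W_{12}$, $W_{13}$, $W_{23}$ are simple. Those of $\Delta_1$ are $(\rho_n^-+O(n^{-1}))^4$, and the fourth roots of $\la_n$, $\la_n^{13}$, $\la_n^{23}$ are $\rho_n^+$, $\pi(n+\frac14)$, $\pi n$ up to $O(n^{-1})$.
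\item Let $\rho$ be at distance at least $\frac14$ from $\{\rho_n^-\}$ if $k=1,3$, and from $\{\rho_n^+\}$ if $k=2$. Then, for $j=\overline{0,3}$ and $x\in[0,1]$,
$$
\Phi_k^{[j]}=(\Phi_k^0)^{(j)}+O\bigl(|\rho|^{j-\varkappa_k-1}|e^{\rho\omega_kx}|\bigr),\qquad
\Phi_k^0=\sum_{l=1}^4A_{kl}(\rho)e^{\rho\omega_lx},
$$
and each term of the last sum is $O(|\rho|^{-\varkappa_k}|e^{\rho\omega_kx}|)$.
\item $|\ga_n|\le C$ and $|\xi_n|\le Cn$ for all $n$. If $\la_n$ is outside $\Gamma_{R_0}$, then $|\ga_n|\ge1$ and $|\dot\Delta_2(\la_n)|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Birkhoff's theorem for shifted sectors \cite[\S4]{Nai}, equation \eqref{eqv} has solutions $z_l$ with $z_l^{[j]}=(\rho\omega_l)^je^{\rho\omega_lx}(1+O(\rho^{-1}))$ in $\mathcal S$. The remainder is controlled by the $L_1$-norms of $p$, $p'$, $q$. Expanding $\Psi_1$, $\Psi_2$ in this basis and using the Cauchy--Binet formula gives part~1. Rouch\'e's theorem gives part~2.

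Expand $\rho^{\varkappa_k}\Phi_k$ in the solutions $z_l$, $l\le k$, and $e^{\rho(\omega_k-\omega_l)}z_l$, $l>k$. Divide the condition on $U_j$ by $\rho^{\varkappa_j}$, and the condition on the $j$-th derivative at $1$ by $\rho^je^{\rho\omega_k}$. The matrix of the resulting system is bounded and differs from the one for $L^0$ by $O(\rho^{-1})$. The determinant of the latter is a non-zero constant times $\rho e^{-\rho}\Delta_1^0$ for $k=1,3$, times $e^{(i-1)\rho}\Delta_2^0$ for $k=2$, and times $1$ for $k=4$. It is bounded away from zero under our assumption, which proves part~3.

The sums of $\ga_n^2$ and of $\xi_n^2$ over the eigenvalues inside $\Gamma_{R_0}$ are integrals of entries of $m$ over $\Gamma_{R_0}$, so they are bounded. For the other eigenvalues, $M_{32}=M_{32}^0+O(\rho^{-4})$ gives $\ga_n^2=4+O(n^{-1})$, and $\xi_n=M_{21}(\la_n)\ga_n=O(n)$. The bound for $\dot\Delta_2$ follows from part~1 and Cauchy's estimate.
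\end{proof}

Fix an admissible $R_1\in[2R_0,2R_0+\pi]$. For $|\rho_n^\pm|>R_1$, let $\mathcal C_n^\pm$ be the image in the $\la$-plane of the circle $|\rho-\rho_n^\pm|=\frac52$. The contour $\mathcal C_n^+$ encloses one zero of $\Delta_2$ and none of $\Delta_1$, and the opposite is true of $\mathcal C_n^-$. Since $\frac52>\pi/\sqrt2$, the interiors of the $\mathcal C_n^-$ cover all large negative $\la$. Define
$$
d_n^+=n^3\max_{\mathcal C_n^+}|\hat M_{32}|,\qquad d_n^-=n^{-1}\max_{\mathcal C_n^-}|\hat M_{21}|,\qquad
D_N=\Bigl(\sum_{n>N}\bigl((d_n^+)^2+(d_n^-)^2\bigr)\Bigr)^{1/2},
$$
where $d_n^\pm=0$ if $|\rho_n^\pm|<R_1$.

Fix a sign $\pm$, and let $\nu$ run over the {\it non-zero} sums $\omega_k+\omega_l$. Put $e_\nu(x,\rho)=e^{\rho\nu(x-1)}$ if $\Re(\rho_n^\pm\nu)>0$, and $e_\nu(x,\rho)=e^{\rho\nu x}$ otherwise.

\begin{lem} \label{lem:prod}
Let $(k,l)\in\{(2,2),(3,3)\}$ for the sign $+$ and $(k,l)\in\{(1,3),(2,4),(4,2)\}$ for the sign $-$. Suppose that $|\rho-\rho_n^\pm|\le\frac52$ and that part~3 of Lemma~\ref{lem:asy} applies to $\Phi_k$ and $\tilde\Phi_l$. Then, for $i,j=\overline{0,3}$, we have $\Phi_k^{[i]}\tilde\Phi_l^{[j]}=O(n^{i+j-\varkappa_k-\varkappa_l})$ and
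\begin{equation} \label{prod}
\bigl(\Phi_k^{[i]}\tilde\Phi_l^{[j]}\bigr)'=n^{i+j+1-\varkappa_k-\varkappa_l}\Bigl(\sum_\nu\alpha_\nu e_\nu(x,\rho)+O\Bigl(\frac{1+|q(x)|+|\tilde q(x)|}n\Bigr)\Bigr),
\end{equation}
where the $\alpha_\nu$ are bounded and independent of $x$. For any points $\rho_n$ with $|\rho_n-\rho_n^\pm|\le\frac52$,
\begin{equation} \label{bessel}
\sum_n\Bigl|\int_0^1g(x)e_\nu(x,\rho_n)\,dx\Bigr|^2\le C\|g\|_0^2,\qquad
\Bigl\|\sum_ng_ne_\nu(\cdot,\rho_n)\Bigr\|_0^2\le C\sum_n|g_n|^2.
\end{equation}
\end{lem}

\begin{proof}
For the listed pairs, $\Re\rho(\omega_k+\omega_l)$ is bounded. So the first two claims follow from Lemma~\ref{lem:asy} and the relations $y'''=y^{[3]}+py'$, $(y^{[3]})'=(\la-q)y$. The terms with $\nu=0$ in the product for $L^0$ are constant and disappear on differentiation.

The inequalities \eqref{bessel} are dual to each other. Let $\rho_n=\rho_n^\pm$. If $\Re(\rho_n\nu)=0$, they follow from Bessel's inequality for the trigonometric system. Otherwise the Gram matrix has entries $O((n+n')^{-1})$, and Hilbert's inequality applies. The general case reduces to this one by expanding in powers of $\rho_n-\rho_n^\pm$.
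\end{proof}

\begin{lem} \label{lem:tail}
For $N\ge1$, we have $D_N\le C\bigl(N^{-1/2}\|f\|_0^{1/2}\|f\|_1^{1/2}+N^{-1}\|f\|_1\bigr)$.
\end{lem}

\begin{proof}
Let $\rho_n$ be a point where the maximum defining $d_n^\pm$ is attained. By \eqref{green}, part~3 of Lemma~\ref{lem:alg} and \eqref{prod},
$$
d_n^\pm\le C\sum_\nu\Bigl|\int_0^1fe_\nu(x,\rho_n)\,dx\Bigr|+\frac{C\|f\|_0}n
\le\frac Cn\Bigl(\max|f|+\sum_\nu\Bigl|\int_0^1f'e_\nu(x,\rho_n)\,dx\Bigr|\Bigr).
$$
It remains to use \eqref{bessel} and $\max|f|^2\le C\|f\|_0\|f\|_1$.
\end{proof}

The converse estimate is obtained by the method of spectral mappings.

\begin{lem} \label{lem:lip}
We have $\|f\|_0\le CD$, where $D=\max_{\Gamma_{R_1}}|\hat M|+D_0$.
\end{lem}

\begin{proof}
\textit{Step 1.} Put $P=\Phi\tilde\Phi^{-1}$ and $T(x)=Y(x,0)\tilde Y(x,0)^{-1}$. In terms of the matrix units $I_{jk}$, let $B^+=I_{32}$ and $B^-=I_{21}+I_{43}$. Also let $M^+=M_{32}$ and $M^-=M_{21}$. By Lemma~\ref{lem:alg}, the matrix $\Phi^\pm=\Phi(I-M^\pm B^\pm)$ is analytic inside $\mathcal C_n^\pm$, and its determinant is a non-zero constant. Since $(B^\pm)^2=0$,
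$$
P=\Phi^\pm(\tilde\Phi^\pm)^{-1}+\hat M^\pm\,\Phi B^\pm\tilde\Phi^{-1}.
$$
Furthermore, $P=Y\tilde Y^{-1}+Y\hat M\tilde\Phi^{-1}$, where the first term is entire. By Lemma~\ref{lem:asy} and the formula for $\tilde\Phi^{-1}$, we have $P_{jk}=\delta_{jk}+O(R^{j-k-1})$ on admissible circles $\Gamma_R$. Integrate $P_{jk}/\la$ over $\Gamma_R$ and let $R\to\infty$. For $j\le k$, this gives
\begin{equation} \label{rec}
\delta_{jk}-T_{jk}(x)=\frac1{2\pi i}\oint_{\Gamma_{R_1}}(Y\hat M\tilde\Phi^{-1})_{jk}\frac{d\la}\la
+\sum_{\pm,\,n}\frac1{2\pi i}\oint_{\mathcal C_n^\pm}\hat M^\pm(\Phi B^\pm\tilde\Phi^{-1})_{jk}\frac{d\la}\la.
\end{equation}

The first integral is $O(D)$ in $W_2^1$. Up to signs, $(\Phi B^+\tilde\Phi^{-1})_{jk}$ equals $\Phi_3^{[j-1]}\tilde\Phi_3^{[4-k]}$, and $(\Phi B^-\tilde\Phi^{-1})_{jk}$ is the sum of $\Phi_2^{[j-1]}\tilde\Phi_4^{[4-k]}$ and $\Phi_4^{[j-1]}\tilde\Phi_2^{[4-k]}$. By Lemma~\ref{lem:prod}, the $n$-th term of the series is $O(d_n^\pm n^{j-k-1})$.

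For $j=k$, differentiate this term by \eqref{prod}, and parametrize all the circles by the polar angle. For each angle, the leading part is a combination of the $e_\nu$ with coefficients $O(d_n^\pm)$, and the remainder is $O(d_n^\pm/n)$ in $L_2$. Thus \eqref{bessel} and the Cauchy--Schwarz inequality give
\begin{equation} \label{upper}
\max_x|T_{jk}-\delta_{jk}|\le CD\quad(j\le k),\qquad\|T_{jj}'\|_0\le CD.
\end{equation}

\textit{Step 2.} The first-order systems for $Y$ and $\tilde Y$ at $\la=0$ imply
\begin{gather*}
T_{11}'=T_{21}+\tilde qT_{14},\qquad T_{22}'=T_{32}-T_{21}-\tilde pT_{23},\qquad T_{33}'=T_{43}-T_{32}+pT_{23},\\
(T_{21}+T_{32}+T_{43})'=pT_{22}-\tilde pT_{33}+\tilde qT_{24}-qT_{13},\\
T_{41}'=\tilde qT_{44}-qT_{11},\qquad T_{31}'=T_{41}+pT_{21}+\tilde qT_{34},\qquad T_{21}'=T_{31}+\tilde qT_{24}.
\end{gather*}
At $x=0$, we have $T_{21}=T_{43}=0$, $T_{32}=-\hat a$, $T_{31}=\hat b$ and $T_{41}=-\hat c$. Understand $O(D)$ in $L_2$. The first line and \eqref{upper} show that $T_{21}$, $T_{32}$, $T_{43}$ are $O(D)$. The second line gives $T_{21}+T_{32}+T_{43}=\hat\sigma+O(D)$. The third line gives, in turn, $T_{41}=-\hat\tau''+O(D)$, $T_{31}=-\hat\tau'+O(D)$ and $T_{21}=-\hat\tau+O(D)$. Hence $\hat\sigma$ and $\hat\tau$ are $O(D)$.
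\end{proof}

\section{Uniform stability} \label{sec:stab}

Here we prove Theorems~\ref{thm:McL} and~\ref{thm:Bar}. Lemma~\ref{lem:lip} needs $\hat M_{21}$ near the negative half-axis, whereas the spectral data describe it at points of the positive one. The next lemma provides the link and is responsible for the exponent $s/2$.

\begin{lem} \label{lem:poly}
For each $B>0$, there are $\theta\in(0,1)$ and $C>0$ with the following property. If $R\ge8$ and $G$ is analytic with $|G|\le e^{BR}$ for $|\la|\le R^4/2$, then
$$
\max_{|\la|\le R^2}|G(\la)|^2\le\frac CR\int_{\theta\sqrt R}^{R/2}|G(-t^4)|^2\,t\,dt+Ce^{-2R}.
$$
\end{lem}

\begin{proof}
Let $\Pi$ be the Taylor polynomial of $G$ of degree $\lceil(B+2)R\rceil$. Cauchy's estimates give $|G-\Pi|\le e^{-2R}$ for $|\la|\le R^4/16$. The polynomial $g(w)=\Pi(-R^4w^2/16)$ is even and has degree at most $CR$.

The orthonormal Legendre polynomials are uniformly bounded on $[-\frac12,\frac12]$ \cite[Theorem~7.3.3]{Sze}. Hence $|g|^2\le CR\int_0^1|g|^2dw$ on this segment. By Bernstein's lemma, $|g(w)|$ at a complex point is at most the maximum over the segment times $|2w+\sqrt{4w^2-1}|^{\deg g}$, with the branch of modulus at least $1$. This factor is bounded for $|w|\le4/R$. Thus $S:=\max_{|w|\le4/R}|g|^2$ satisfies
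$$
S\le C_1R\int_0^1|g|^2dw\le4C_1\theta^2S+C_1R\int_{4\theta^2/R}^1|g|^2dw,\qquad C_1=C_1(B).
$$
Choose $\theta$ with $4C_1\theta^2\le\frac12$, substitute $w=4t^2/R^2$, and replace $\Pi$ by $G$.
\end{proof}

\begin{lem} \label{lem:key}
There are $A$, $K_0$ and $C$, depending only on $\Omega$, such that the conditions $L,\tilde L\in\mathcal B_\Omega^0$, $K\ge K_0$ and $Z_K\le e^{-AK}$ imply
$$
\|f\|_0\le C\bigl(K^{-1/2}\|f\|_1+e^{-K}\bigr).
$$
\end{lem}

\begin{proof}
Put $\eta=e^{-K}+K^{-2}\|f\|_1$ and take an admissible $R\in[2K,2K+\pi]$. The eigenvalues of $L$ and $\tilde L$ inside $\Gamma_R$ have the same indices, all at most $K$. The numbers $A$ and $K_0$ are taken sufficiently large.

\textit{Step 1: the matrix $m$.} One integration by parts turns \eqref{green} into
$$
\{y,z\}=(\hat\sigma y'z')(0)+\int_0^1\bigl(\hat\sigma'y'z'+\hat\tau'(yz)''\bigr)dx.
$$
On $\Gamma_R$, we have $\Phi_0^{[j]}=O(R^{j-2})$ and $\Phi_2^{[j]}=O(R^{j-3})$. So $|\hat m|\le CR^{-2}\|f\|_1$ and $|\hat M_{32}|\le CR^{-4}\|f\|_1$ there.

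Inside $\Gamma_R$, the function $\hat m$ equals its Cauchy integral over $\Gamma_R$ plus the differences of the terms \eqref{res}. At distance at least $1$ from the eigenvalues, these differences sum to $O(K^3Z_K)$. In particular, $d_n^+\le Cn^3(K^3Z_K+K^{-4}\|f\|_1)$ for $n\le\sqrt K$. Consequently,
\begin{equation} \label{step1}
|\hat m|\le C\eta\ \text{ on }\Gamma_{R_0}\cup\Gamma_{R_1},\qquad\sum_{n\le\sqrt K}(d_n^+)^2\le C\eta^2.
\end{equation}

\textit{Step 2: an almost analytic quotient.} As in the uniqueness proof of \cite{GYB}, consider
$$
E=\frac{\Delta_1\tilde\Delta_1\hat M_{21}}{\tilde\Delta_2}
=\frac{\tilde U_1(\tilde\Psi_1)U_2(\Psi_1)-\tilde U_2(\tilde\Psi_1)U_1(\Psi_1)}{\tilde\Delta_2}.
$$
Its only possible poles are the $\tilde\la_n$. Let $G$ be the Cauchy integral of $E$ over $\Gamma_R$. Then $|G|\le e^{BR}$ for $|\la|\le R^4/2$, with $B=B(\Omega)$, and $E-G$ is the sum of the principal parts of $E$ inside $\Gamma_R$. We claim that
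\begin{equation} \label{EG}
|E-G|\le\frac{C\eta}{|\la|}\quad\text{on}\quad\Gamma_{R_1}\cup\bigl\{\Re\la\le0,\ R_1-3\le|\rho|\le R/2\bigr\}.
\end{equation}

First consider the poles inside $\Gamma_{R_0}$. Put $\psi_k=(U_j(\Psi_k))_{j=1}^4$. The vectors $\tilde\psi_k$ have determinant $\pm1$, so $\psi_1=\sum_kQ_k\tilde\psi_k$ with entire $Q_k$. On $\Gamma_{R_0}$, the vector $\psi_1$ lies in the graph of $m$, and $\tilde\psi_1,\tilde\psi_2$ span the graph of $\tilde m$. By \eqref{step1}, $Q_3$ and $Q_4$ are $O(\eta)$ there, whence $E=Q_2+O(\eta)$. On the set in \eqref{EG}, these poles therefore contribute
$$
\frac1{2\pi i}\oint_{\Gamma_{R_0}}\frac{E(\mu)-Q_2(\mu)}{\la-\mu}\,d\mu=O\Bigl(\frac\eta{|\la|}\Bigr).
$$

The other poles are simple. We have $M_{21}(\la_n)=\xi_n/\ga_n$ and $\tilde M_{21}(\tilde\la_n)=\tilde\xi_n/\tilde\ga_n$. By Cauchy's estimate, $\dot M_{21}$ is bounded between $\la_n$ and $\tilde\la_n$. Part~4 of Lemma~\ref{lem:asy} now gives $|\hat M_{21}(\tilde\la_n)|\le CnZ_K$, and the residue of $E$ is at most $e^{CK}Z_K$ in modulus. For large $A$, this proves \eqref{EG}.

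\textit{Step 3: the function $M_{21}$.} By Lemma~\ref{lem:asy}, $|E|\asymp n^{-2}|\hat M_{21}|$ on $\mathcal C_n^-$. Thus $\max_{\mathcal C_n^-}|E|\asymp d_n^-/n$, and the upper bound persists inside $\mathcal C_n^-$, where $E$ is analytic.

Take $\theta$ from Lemma~\ref{lem:poly} and put $N=\lfloor\theta\sqrt R/5\rfloor$. Then $N\asymp\sqrt K$ and $N\le\sqrt K$. Since $\sqrt2\pi<5$, each point $-t^4$ with $t\ge\theta\sqrt R$ lies inside some $\mathcal C_n^-$ with $n>N$. Hence, by \eqref{EG},
$$
\int_{\theta\sqrt R}^{R/2}|G(-t^4)|^2\,t\,dt\le C\sum_{n>N}\frac{(d_n^-)^2}n+\frac{C\eta^2}{N^6}\le\frac CN(D_N^2+\eta^2).
$$
Lemma~\ref{lem:poly} yields $|G|^2\le CN^{-3}(D_N^2+\eta^2)$ in the disc $|\la|\le R^2$. This disc contains $\Gamma_{R_1}$ and all the $\mathcal C_n^-$ with $n\le N$. Using \eqref{EG} again, we obtain
\begin{equation} \label{step3}
\max_{\Gamma_{R_1}}|\hat M_{21}|^2+\sum_{n\le N}(d_n^-)^2\le C(D_N^2+\eta^2).
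\end{equation}

\textit{Step 4.} Because $\Phi_1=\Phi_0+M_{21}\Phi_2$ and $M_{43}=M_{21}$, we have $|\hat M|\le C(|\hat m|+|\hat M_{21}|)$ on $\Gamma_{R_1}$. Lemma~\ref{lem:lip}, estimates \eqref{step1} and \eqref{step3}, and Lemma~\ref{lem:tail} give
$$
\|f\|_0\le C(D_N+\eta)\le C\bigl(K^{-1/4}\|f\|_0^{1/2}\|f\|_1^{1/2}+K^{-1/2}\|f\|_1+e^{-K}\bigr).
$$
Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:McL}]
Replace $K$ by $\min\{K,\lfloor A^{-1}\ln(1/\eps)\rfloor\}$. If the new value is below $K_0$, then \eqref{uni} follows from the a priori bound. Otherwise Lemma~\ref{lem:key} applies. Put $r=s+3$. Since $\|f\|_r\le C$, the Sobolev interpolation inequality gives $\|f\|_t\le C\|f\|_0^{1-t/r}$ for $0\le t\le r$. The case $t=1$, Lemma~\ref{lem:key} and Young's inequality give $\|f\|_0\le CK^{-r/2}$. The case $t=3$ then gives $\|f\|_3\le CK^{-s/2}$.
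\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bar}]
Constants may now depend on $h$, and we may assume that $\eps$ is small. The eigenvalues $\la_n$ are simple, since a multiple one would have an eigenfunction with $y(0)=0$ and would lie in $\mathfrak S_{13}$. By Lemma~\ref{lem:alg},
\begin{equation} \label{three}
\ga_n^2=-\frac{W_{13}(\la_n)}{\dot W_{12}(\la_n)},\qquad\ga_n\xi_n=-\frac{W_{23}(\la_n)}{\dot W_{12}(\la_n)}.
\end{equation}

We have $|\ga_n|\ge c_*$ and $|\dot W_{12}(\la_n)|\ge c_*$ for all $n$. Outside $\Gamma_{R_0}$, this is part~4 of Lemma~\ref{lem:asy}. For the remaining eigenvalues, fix a large integer $j$ such that $\pi j>R_0$ and $|W_{13}|\ge c_*$ on $\Gamma_{\pi j}$. Divide $W_{13}$ by the monic polynomial formed from its zeros inside this circle. The minimum modulus principle and the separation condition give $|W_{13}(\la_n)|\ge c_*$. Both bounds now follow from \eqref{three}, because $\ga_n$ and $\dot W_{12}(\la_n)$ are bounded above. Choose the signs of the eigenfunctions so that $\ga_n,\tilde\ga_n>0$.

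The functions $W_{jk}$ have order $\frac14$, and $W_{jk}/\tilde W_{jk}\to1$ as $\la\to i\infty$. By Hadamard's theorem,
$$
\frac{W_{jk}(\la)}{\tilde W_{jk}(\la)}=\prod_{n=1}^\infty\Bigl(1+\frac{\hat\la_n^{jk}}{\tilde\la_n^{jk}-\la}\Bigr).
$$
Let $K=\lfloor A_1^{-1}\ln(1/\eps)\rfloor$. Choose $R\in[4K,4K+\pi]$ so that $\Gamma_R$ is at distance at least $1$ from the three spectra of $\tilde L$. On $\Gamma_R$, we have $|\tilde\la_n^{jk}-\la|\ge c_*n^4K^{-4}$, so the product is $1+O(K^4\eps)$. Therefore $|\hat W_{jk}|\le e^{CK}\eps$ and $|W_{jk}|\le e^{CK}$ inside $\Gamma_R$. By Cauchy's estimates and \eqref{three}, $Z_K\le e^{CK}\eps\le\sqrt\eps$ if $A_1$ is large. Theorem~\ref{thm:McL} now gives \eqref{uni3}.
\end{proof}

\section{Non-solvability} \label{sec:solv}

For Leibenzon's data, small perturbations in a norm with polynomial weights preserve solvability under simplicity and separation conditions \cite{BondLoc}. We show that this fails for Inverse Problem~\ref{ip1} at every point.

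\begin{thm} \label{thm:non}
Let $\tilde L$ be any problem of the form \eqref{eqv}--\eqref{bc}. Let $\{\eps_n\}$ be a real sequence such that $\eps_n=0$ for odd $n$ and $\limsup|\eps_n|^{1/n}\ge1$. Then $\{\tilde\la_n,\tilde\ga_n,\tilde\xi_n+\eps_n\}_{n\ge1}$ are not the spectral data of any problem of this form.
\end{thm}

\begin{proof}
Suppose that they are the data of $L$. For large $n$, put $\rho_n=\la_n^{1/4}$ and $g(\rho)=\hat M_{21}(\rho^4)$. By Lemmas~\ref{lem:alg} and~\ref{lem:asy}, $g(\rho_n)=\eps_n/\ga_n$, and $g$ is analytic and $O(n)$ in the disc $|\rho-\rho_n|\le\rho_n/2$. The concentric disc of half the radius contains at least $n/5$ points $\rho_k$ with odd $k$, and these are zeros of $g$. Jensen's formula gives $|\eps_n|\le Cn2^{-n/5}$, a contradiction.
\end{proof}

For instance, take $\eps_n=\delta e^{-\sqrt n}$ for even $n$. As $\delta\to0$, this perturbation tends to zero in every polynomially weighted norm.

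\section{Examples} \label{sec:ex}

We now construct the problems of Theorem~\ref{thm:sharp}. In the spirit of the examples in \cite{BC25}, we perturb the Weyl function $\tilde M_{21}$ of the model problem $\tilde L=L^0$ by a small rational function and solve the main equation. Continuity with respect to the added poles is obtained by keeping contour integrals in place of residues, as in \cite[Section~9]{BondR25}.

Put $N=\sqrt K$ and $J=\lceil s\rceil+3$, and let $\alpha\in(0,1]$ be a parameter. In this section, $K$ is large and the constants depend only on $s$.

The eigenvalues $\tilde\la_n$ are positive. An eigenfunction with $y(0)=0$ would be a multiple of $\tilde\Phi_4$, but $\tilde\Phi_4(1,\la)>0$ for $\la>0$. So the $\tilde\la_n$ are simple, $\tilde\ga_n\ne0$, and $\operatorname{dist}(\tilde{\mathfrak S}_{12},\tilde{\mathfrak S}_{13})>0$ by \eqref{three} and the asymptotics. Next,
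$$
-\tilde\Delta_1(-4t^4)=\frac{\sinh t\cos t+\cosh t\sin t}{2t}.
$$
This is the characteristic function of the positive self-adjoint problem $y^{(4)}=t^4y$, $y'(0)=y'''(0)=y(1)=y'(1)=0$. The numerator has derivative $2\cosh t\cos t$, which does not vanish at its real zeros. Hence the zeros $\mu_1>\mu_2>\dots$ of $\tilde\Delta_1$ are negative and simple, and $\mu_k=-4(\pi(k-\frac14)+o(1))^4$.

Let $O_k=\{|\la-\mu_k|=r_*k^3\}$, where $r_*$ is fixed and so small that the discs of twice these radii are disjoint and lie in $\Re\la<0$. With a small $\vartheta=\vartheta(s)>0$ and $n_0=\lfloor\vartheta K\rfloor$, define a polynomial $G$ of Jackson type and a rational function $H$:
\begin{gather*}
G(\la)=\Bigl(\frac{\sin(2n_0+1)\zeta}{(2n_0+1)\sin\zeta}\Bigr)^{2J},\qquad\la=4\mu_K\sin^2\zeta,\\
H(\la)=\alpha N^{-s-9/2}G(\la)\prod_{n=1}^K\frac{1-\la/\tilde\la_n}{(1-\la/\mu_n)^2}.
\end{gather*}
By Hadamard's theorem,
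\begin{equation} \label{HX}
H=-\alpha N^{-s-9/2}GX\frac{\tilde\Delta_2}{\tilde\Delta_1^2},\qquad X(\la)=\prod_{n>K}\frac{(1-\la/\mu_n)^2}{1-\la/\tilde\la_n}.
\end{equation}

\begin{lem} \label{lem:H}
Put $\delta_k=k^{-1}\max_{O_k}|H|$ and $\delta=\alpha N^{-s-5/2}$. If $\vartheta$ is small enough, then:
\begin{enumerate}
\item $\sum_{k\le K}k^l\delta_k\le C\delta N^l$ and $\bigl(\sum_{k\le K}k^{2l}\delta_k^2\bigr)^{1/2}\le C\alpha N^{l-s-3}$ for $0\le l\le J$.
\item $H(\tilde\la_n)=0$ for $n\le K$, $|H(\tilde\la_n)|\le\bigl(\frac K{2n}\bigr)^{c_*K}$ for $n>K$, and $H=O(\la^{-2})$ at infinity.
\item The number $\Theta=4\alpha N^{-s-9/2}\sum_{k\le K}\mu_kG(\mu_k)X(\mu_k)$ satisfies $|\Theta|\ge c_*\alpha N^{1/2-s}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\la\in O_k$, $k\le K$. Then $|1-\la/\mu_n|\le1\le|1-\la/\tilde\la_n|$ for $n>K$, so $|X|\le1$. Also $|\tilde\Delta_2/\tilde\Delta_1^2|\le Ck^2$. We can take $|\zeta|\asymp k^2/K^2$ and $|\Im\zeta|\le C/K$, whence $|G|\le C\min\{1,(N/k)^{4J}\}$. Thus
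$$
\delta_k\le C\alpha N^{-s-9/2}k\min\{1,(N/k)^{4J}\},
$$
and summation proves part~1.

Let $\la\ge\tilde\la_K$ and $w_n=|\mu_n|/\tilde\la_n$, so that $w_n\to4$. The modulus of the $n$-th factor in $H$ is at most $C\tilde\la_n/\la$. It is also at most
$$
\max_{t\ge1}\frac{t-1}{(1+t/w_n)^2}=\frac{w_n^2}{4(w_n+1)}\longrightarrow\frac45.
$$
Hence, for large $K$, every factor is bounded by $\min\{0.9,C\tilde\la_K/\la\}\le(2\la/\tilde\la_K)^{-c_1}$ with an absolute constant $c_1>0$. For these $\la$, the number $\zeta$ is purely imaginary, and
$$
|G(\la)|\le e^{4Jn_0|\zeta|}\le(4+\la/|\mu_K|)^{2Jn_0}\le(2\la/\tilde\la_K)^{c_1K/2}
$$
if $\vartheta$ is small. Since $\tilde\la_n/\tilde\la_K\ge n/K$ for $n>K$, part~2 follows.

Finally, $\mu_k<0$, $G(\mu_k)\ge0$ and $X(\mu_k)>0$ for $k\le K$. For $k\le N$, we have $X(\mu_k)=1+O(K^{-1})$. For these $k$ and small $\vartheta$, also $(2n_0+1)|\zeta|\le1$, so $G(\mu_k)\ge c_*$. As $\sum_{k\le N}|\mu_k|\asymp N^5$, this proves part~3.
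\end{proof}

Let $\mathcal O=\bigcup_{k\le K}O_k$. For pairs $u=(u_2,u_4)$ and $v=(v_2,v_4)$ of continuous functions on $\mathcal O$, put
$$
\langle u,v\rangle=\frac1{2\pi i}\oint_{\mathcal O}H(\mu)\bigl(u_2(\mu)v_4(\mu)+u_4(\mu)v_2(\mu)\bigr)d\mu.
$$
Let $\tilde\vv(x)=(\tilde\Phi_2(x,\cdot),\tilde\Phi_4(x,\cdot))$. For $j,l\in\{2,4\}$, define
$$
\mathcal D_{jl}(x,\la,\mu)=\frac{[\tilde\Phi_j(x,\la),\tilde\Phi_l(x,\mu)]}{\la-\mu},\qquad
\mathcal D_j(x,\la)=\bigl(\mathcal D_{j2}(x,\la,\cdot),\mathcal D_{j4}(x,\la,\cdot)\bigr).
$$
The singularity at $\la=\mu$ is removable because $j+l\ne5$. The {\it main equation} for $\vv=(\vv_2,\vv_4)$ is
\begin{equation} \label{main}
(I-\mathcal R(x))\vv(x)=\tilde\vv(x),\qquad(\mathcal R(x)u)_j(\la)=\langle u,\mathcal D_j(x,\la)\rangle,\quad\la\in\mathcal O.
\end{equation}
We have $\mathcal D_{jl}(x,\la,\mu)=\mathcal D_{lj}(x,\mu,\la)$, so $\mathcal R(x)$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. Also $\mathcal D_j'(x,\la)=\tilde\Phi_j(x,\la)\tilde\vv(x)$.

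Given a smooth solution of \eqref{main}, put
$$
\chi_{ij}=\langle\vv^{(i)},\tilde\vv^{(j)}\rangle,\qquad\tilde\chi_{ij}=\langle\tilde\vv^{(i)},\tilde\vv^{(j)}\rangle,\qquad\chi=\chi_{00}.
$$
Note that $\chi_{ij}'=\chi_{i+1,j}+\chi_{i,j+1}$. For $y=\tilde\Phi_j(x,\la)$, $j\in\{2,4\}$, $\la\notin\tilde{\mathfrak S}_{12}$, put $z=y+\langle\vv,\mathcal D_j\rangle$. Then $z=\vv_j(x,\la)$ for $\la\in\mathcal O$, and
\begin{equation} \label{der}
z^{(l)}=y^{(l)}+\sum_{i=0}^{l-1}(\chi_{i0}\,y)^{(l-1-i)}+\langle\vv^{(l)},\mathcal D_j\rangle.
\end{equation}

\begin{lem} \label{lem:main}
For large $K$, the operator $I-\mathcal R(x)$ is invertible for all $x\in[0,1]$, and $\vv$ is infinitely smooth in $x$. The functions $\chi_{ij}$ are real, and
\begin{equation} \label{chi}
|\chi_{ij}|\le C\delta N^{i+j},\qquad|\chi_{ij}-\tilde\chi_{ij}|\le C\delta^2N^{i+j},\qquad i+j\le J.
\end{equation}
\end{lem}

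\begin{proof}
On the doubled disc around $\mu_k$, put $\beta_2=k^{-3}e^{-\pi kx}$ and $\beta_4=k^{-1}e^{\pi kx}$. By Lemma~\ref{lem:asy} and the equation $y^{(4)}=\la y$, we have $|\tilde\Phi_j^{(l)}|\le Ck^l\beta_j$ there for $l\le J$. Consequently,
$$
|\mathcal D_{jl}(x,\la,\mu)|\le C\beta_j(x,\la)\beta_l(x,\mu),\qquad\la\in O_k,\quad\mu\in O_{k'}.
$$
Indeed, $|\la-\mu|\ge r_*\max\{k,k'\}^3$ if $k\ne k'$. If $k=k'$, put $\la$ on the doubled circle and use the maximum principle.

Use the norm $\|u\|=\max|u_j|/\beta_j$. If $|u_j|,|v_j|\le\beta_j$ on $O_k$, this circle contributes $O(\delta_k)$ to $\langle u,v\rangle$. Hence $\|\mathcal R(x)\|\le C\delta\le\frac12$. This gives invertibility, smoothness and $\|\vv-\tilde\vv\|\le C\delta$. By uniqueness, $\vv(x,\bar\la)=\overline{\vv(x,\la)}$, so the $\chi_{ij}$ are real.

We prove by induction on $l\le J$ that $|\vv_j^{(l)}-\tilde\vv_j^{(l)}|\le C\delta(k+N)^l\beta_j$ on $O_k$. By \eqref{der}, $\vv^{(l)}=u+\mathcal R\vv^{(l)}$, where $u-\tilde\vv^{(l)}$ contains only derivatives of $\vv$ of order below $l$. The induction hypothesis and part~1 of Lemma~\ref{lem:H} give $|u_j-\tilde\vv_j^{(l)}|\le C\delta(k+N)^{l-1}\beta_j$ and $\|\mathcal Ru\|\le C\delta N^l$. The formula $\vv^{(l)}=u+(I-\mathcal R)^{-1}\mathcal Ru$ completes the induction. Another application of part~1 of Lemma~\ref{lem:H} gives \eqref{chi}.
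\end{proof}

Define the problem $L$ by the reconstruction formulas
\begin{equation} \label{recpq}
\begin{gathered}
p=4\chi',\qquad q=-(\chi'''+\chi_{10}''+\chi_{20}'+\chi_{30}+\chi_{03})+p(\chi'+\chi_{10})+p'\chi,\\
a=0,\qquad b=\tfrac32\chi'(0),\qquad c=-(\chi''+\chi_{10}'+\chi_{20})(0).
\end{gathered}
\end{equation}

\begin{lem} \label{lem:data}
The problem $L$ has properties 1 and 2 of Theorem~\ref{thm:sharp}.
\end{lem}

\begin{proof}
\textit{Step 1: the equation.} Pair the identity $(I-\mathcal R)\vv'=\tilde\vv'+\chi\tilde\vv$ with $\vv$. By symmetry, $\chi_{10}-\chi_{01}=\chi^2$. Therefore
\begin{equation} \label{sym}
2\chi_{10}=\chi'+\chi^2,\qquad\chi_{20}-\chi_{02}=2\chi\chi'.
\end{equation}
The definition of $\mathcal D_j$ gives
$$
\la z=\la y+\chi y'''-\chi_{01}y''+\chi_{02}y'-\chi_{03}y+\langle\mu\vv,\mathcal D_j\rangle.
$$
Together with \eqref{der}, this shows that $(\ell-\la)z-\langle(\ell-\mu)\vv,\mathcal D_j\rangle$ is a combination of $y''$, $y'$ and $y$. The coefficient of $y''$ is $4\chi'-p=0$. The coefficient of $y'$ is
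$$
3\chi''+2\chi_{10}'+\chi_{20}-\chi_{02}-p\chi-p',
$$
which vanishes by \eqref{sym}. The coefficient of $y$ vanishes by the choice of $q$. Taking $\la\in\mathcal O$, we see that $(\ell-\mu)\vv$ solves the homogeneous equation \eqref{main}, so it is zero. Hence $\ell z=\la z$ for all $\la\notin\tilde{\mathfrak S}_{12}$.

\textit{Step 2: the right end.} At $x=1$, we have $\tilde\Phi_2=\tilde\Phi_2'=0$ and $\mathcal D_{22}=0$. Thus $(\mathcal R(1)u)_2$ depends only on $u_2$. By \eqref{der}, both $u=(\vv_2(1),0)$ and $u=(\vv_2'(1),0)$ satisfy $u_2=(\mathcal R(1)u)_2$. Since $\|\mathcal R(1)\|\le\frac12$, they vanish. Using \eqref{der} again, we get $z(1)=z'(1)=0$ for $y=\tilde\Phi_2$ and every $\la$.

\textit{Step 3: the left end.} At $x=0$, we have $\mathcal D_{24}=\mathcal D_{42}=\mathcal D_{44}=0$. So $\vv_4(0)=0$, which gives $\chi(0)=0$ and $\chi_{10}(0)=\frac12\chi'(0)$. By \eqref{der}, $\vv_4'(0)=1$, $\vv_4''(0)=0$ and $\vv_4'''(0)=\frac52\chi'(0)$. Put
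$$
\Xi(\la)=\frac1{2\pi i}\oint_{\mathcal O}H(\mu)\mathcal D_{22}(0,\la,\mu)\,d\mu
=\frac1{2\pi i}\oint_{\mathcal O}H(\mu)\frac{\tilde M_{32}(\mu)-\tilde M_{32}(\la)}{\la-\mu}\,d\mu.
$$
For $y=\tilde\Phi_2$, formula \eqref{der} now gives
$$
z(0)=\tilde M_{32},\quad z'(0)=\tilde M_{42}+\Xi,\quad z''(0)=bz(0),\quad z'''(0)=1+\tfrac52\chi'(0)z'(0)-cz(0).
$$
Hence $U_1(z)=0$ and $U_2(z)=1$, that is, $z=\Phi_2$. Evaluating $\Xi$ by the residues outside $\mathcal O$, we arrive at
\begin{equation} \label{newM}
M_{32}=\tilde M_{32},\qquad M_{42}=\tilde M_{42}+\sum_{n>K}\frac{\tilde\ga_n^2H(\tilde\la_n)}{\la-\tilde\la_n}.
\end{equation}

\textit{Step 4: the data.} Every $\tilde\la_n$ is a pole of $M_{32}$, hence an eigenvalue of $L$. By Lemma~\ref{lem:asy}, both problems have equally many eigenvalues inside large admissible circles, so $\la_n=\tilde\la_n$. With suitable signs of $y_n$, formulas \eqref{res} and \eqref{newM} give $\ga_n=\tilde\ga_n$ and $\hat\xi_n=-\tilde\ga_nH(\tilde\la_n)$. Property~1 follows from Lemma~\ref{lem:H} after decreasing $c_*$.

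Next, $W_{12}=\tilde W_{12}$, and so $W_{13}=\tilde W_{13}$. In the disc $|\rho-\pi n|\le\frac12$, the series in \eqref{newM} is $O(n^{-3}e^{-c_*K})$, while $\tilde M_{42}$ is analytic and $|\tilde M_{42}|\asymp n^{-2}|\rho-\pi n|$. By Rouch\'e's theorem, $W_{23}$ has a zero with $|\rho-\pi n|\le Cn^{-1}e^{-c_*K}$. Counting again, we see that it has no other zeros. This gives property~2, with a smaller $c_*$.
\end{proof}

\begin{lem} \label{lem:size}
For large $K$, we have $\|L-L^0\|_s\le C\alpha$, $\|p''\|_0\ge c_*\alpha N^{-s}$ and $\|q\|_0\ge c_*\alpha N^{-s}$.
\end{lem}

\begin{proof}
Since $\tilde\chi_{ij}=\tilde\chi_{ji}$, the parts of \eqref{recpq} that are linear in $H$ equal
$$
p_*=4\tilde\chi_{00}',\qquad q_*=-(6\tilde\chi_{20}+2\tilde\chi_{11})'=-6\tilde\chi_{30}-10\tilde\chi_{21}.
$$
Let $j$ be an integer, $0\le j\le\lceil s\rceil$. By \eqref{chi},
\begin{equation} \label{nonlin}
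\|p-p_*\|_{C^{j+2}}+\|q-q_*\|_{C^j}\le C\delta^2N^{j+3}=C\alpha^2N^{j-2s-2}.
\end{equation}
Apply Lemma~\ref{lem:prod}, with both problems equal to $L^0$, on the circles $O_k$. Higher derivatives are reduced by $y^{(4)}=\la y$, and a bounded number of the first circles are estimated directly. This gives
$$
\|\tilde\chi_{il}'\|_0\le C\Bigl(\sum_{k\le K}k^{2(i+l+1)}\delta_k^2\Bigr)^{1/2}\le C\alpha N^{i+l-s-2},\qquad i+l<J.
$$
Together with \eqref{nonlin}, we obtain
\begin{equation} \label{sob}
\|p\|_{j+2}+\|q\|_j\le C\alpha N^{j-s}.
\end{equation}
By interpolation, \eqref{sob} also holds for $j=s$. Since $|b|+|c|\le C\delta N^2\le C\alpha$, the first assertion is proved.

At $x=1$, the equality $[\tilde\Phi_2,\tilde\Phi_4]=0$ reads $\tilde\Phi_2'''\tilde\Phi_4=\tilde\Phi_2''\tilde\Phi_4'$, and $\tilde\Phi_2''=\tilde\Delta_1/\tilde\Delta_2$. Moreover, $\tilde\Phi_4(x,\la)=-x\tilde\Delta_1(\la x^4)$. Using \eqref{HX}, we find
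$$
\tilde\chi_{30}(1)=\tilde\chi_{21}(1)=\frac1{2\pi i}\oint_{\mathcal O}H\,\tilde\Phi_2''\,\tilde\Phi_4'\big|_{x=1}d\mu
=\frac{\alpha N^{-s-9/2}}{2\pi i}\oint_{\mathcal O}GX\Bigl(1+4\mu\frac{\dot{\tilde\Delta}_1}{\tilde\Delta_1}\Bigr)d\mu=\Theta.
$$
Thus $q_*(1)=-16\Theta$ and $p_*''(1)=(8\tilde\chi_{30}+24\tilde\chi_{21})(1)=32\Theta$. By \eqref{nonlin} and part~3 of Lemma~\ref{lem:H}, both $g=q$ and $g=p''$ satisfy $|g(1)|\ge c_*\alpha N^{1/2-s}$. On the other hand, \eqref{sob} gives
$$
|g(1)|^2\le C\|g\|_0\|g\|_1\le C\alpha N^{1-s}\|g\|_0.
$$
The two lower bounds follow.
\end{proof}

Fix $\alpha$ so that $C\alpha\le\Omega$ in Lemma~\ref{lem:size}. Then Lemmas~\ref{lem:data} and~\ref{lem:size} prove Theorem~\ref{thm:sharp}.

\begin{remark}
The link with \cite{BC25} becomes explicit if the transformation $y\mapsto z$ is applied to $y=\tilde\Phi_1$, with $\la$ outside the circles $O_k$. As in Step~2 of the proof of Lemma~\ref{lem:data}, $z(1)=z'(1)=0$. However, $z''(1)$ and $z^{[3]}(1)$ are now rational multiples of $y'''(1)$. So the third condition $y''(1)=0$ turns into $r_1(\la)z^{[3]}(1)+r_2(\la)z''(1)=0$ with polynomials $r_1$, $r_2$. Inverse Problems~\ref{ip1} and~\ref{ip2} do not involve this condition, which is why the degrees of the polynomials may grow with $K$.
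\end{remark}

\end{document}
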